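\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\newtheorem{problem}[twr]{Problem}

\begin{document}
\pagestyle{plain}
\title{A short proof of a uniform estimate of the relative projection constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of Kobos, which bounds the relative projection constant $\lambda(Y,X)$ away from $1$ for all hyperplanes $Y$ of a suitably generic subspace $X$ of $\ell_{2p}^m$. The argument is based on the polarization formula and needs no division into cases. It also gives a better constant. In particular, for every $n\geq 4$ we obtain an explicit $n$-dimensional space in which all projections onto hyperplanes have norm greater than $1+(n+2)^{-4}\,80^{-2(n+3)}$.
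\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a subspace of a finite-dimensional real normed space $X$. By a \emph{projection} onto $Y$ we mean a linear map $P:X\to Y$ which fixes every vector of $Y$. The least possible norm of such a map is denoted by $\lambda(Y,X)$ and called the \emph{relative projection constant} of $Y$. It is attained by compactness, and a projection attaining it is called \emph{minimal}.

The equality $\lambda(Y,X)=1$ always holds for lines, but it is rare for subspaces with $2\leq\dim Y\leq\dim X-1$. Bohnenblust \cite{bohnenblust} found in 1941 subspaces $X$ of $\ell_p^m$ in which it fails for every such $Y$. In 1986 Bosznay and Garay \cite{bosznay} showed that this behaviour is typical among the normed spaces of a given dimension, and they asked for quantitative estimates. For hyperplanes, an explicit version of Bohnenblust's theorem was obtained by Kobos \cite[Theorem 1.1]{kobos}.

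The purpose of this note is to give a much simpler proof of the theorem of Kobos. We keep his hypotheses, and the proof leads to a better constant. Below, $\varepsilon_0$ is the constant of \cite{kobos} and $\varepsilon_1$ is the new one. Norms of functionals and distances between them always refer to the dual space $X^{\star}$.

\begin{twr}
\label{main}
Let $n,m,p$ be integers with $n\geq 4$, $m\geq n+2$ and $p\geq\frac m2$. Let $X$ be the space $\mathbb{R}^n$ with a norm of the form
\begin{equation}
\label{norm}
\|x\|=\left(\sum_{i=1}^m|f_i(x)|^{2p}\right)^{\frac1{2p}},
\end{equation}
where $f_1,\ldots,f_m$ are non-zero linear functionals. Assume that numbers $0<\alpha\leq\frac12$ and $\beta>0$ satisfy
\begin{equation}
\label{alpha}
\dist(f_i,\lin\{f_j,f_k,f_l\})\geq\alpha
\end{equation}
for all distinct $i,j,k,l\in\{1,\ldots,m\}$, and
\begin{equation}
\label{beta}
\max\{|f_j(x)|,|f_k(x)|\}\leq\beta\max_{i\notin\{j,k\}}|f_i(x)|
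\end{equation}
for all distinct $j,k\in\{1,\ldots,m\}$ and all $x\in X$. Then every hyperplane $Y\subset X$ satisfies
$$\lambda(Y,X)>1+\varepsilon_1,\qquad\text{where}\quad\varepsilon_1=\beta^{-2}\left(\frac{\alpha}{8}\right)^{4p}.$$
In particular $\lambda(Y,X)>1+\varepsilon_0$, where
$$\varepsilon_0=\left(m+2\beta^{2p}\right)^{-7}\left(\alpha^{-6}2^{14}n^3m^{11}p^4\right)^{-12pm}.$$
\end{twr}

For one concrete subspace of codimension $2$ this yields the following

\begin{cor}
\label{example}
In each dimension $n\geq4$ there is a normed space $X$ all of whose hyperplanes $Y$ satisfy
$$\lambda(Y,X)>1+(n+2)^{-4}\,80^{-2(n+3)}.$$
\end{cor}

The corresponding bound in \cite[Corollary 1.2]{kobos} is $1+(8(n+3)^5)^{-30(n+3)^2}$, so the order $\exp(-Cn^2\log n)$ is replaced by $\exp(-Cn)$.

Our starting point is taken from \cite{bohnenblust} and \cite{kobos}. If a projection onto $Y$ has norm close to $1$ and $w$ is a unit vector in its kernel, then the polynomial $\sum_jf_j(w)f_j(y)^{2p-1}$ is small on the unit ball of $Y$. The difficulty is to show that it cannot be too small. In \cite{kobos} the polynomial is restricted to a line, found by means of measure estimates on the sphere and John's theorem. Its coefficients are then recovered using Markov's inequality and a bound for the inverse of a Vandermonde matrix. For this the restrictions $f_j|_Y$ have to be far from zero and far from being pairwise proportional. As both requirements can fail, the argument is carried out in three cases, with thresholds depending on one another.

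We recover just one coefficient. The polarization formula isolates the $i$-th term as soon as $f_i|_Y$ is far from the multiples of every other $f_j|_Y$, however degenerate the other restrictions may be. By \eqref{alpha} all indices $i$ except at most two have this property, and by \eqref{beta} one of them has a large coefficient $f_i(w)$. Thus the three cases disappear, together with all the tools listed above.

Section \ref{secupper} contains the upper estimate of the polynomial, and Section \ref{seclower} the lower one. Theorem \ref{main} is proved in Section \ref{secmain} and Corollary \ref{example} in Section \ref{secexample}. In the last section we comment on the sharpness of the estimate and on higher codimensions.

Let us also mention later results on hyperplane projections. Uniform lower bounds for spaces whose unit ball is a spherical polytope were given in \cite{kobospolytope}. Recently Kobos \cite{kobosnew}, building on an argument of Gleit and Lazar, constructed in every dimension $n\geq3$ a space in which all hyperplanes satisfy $\lambda(Y,X)\geq c$, with an absolute but non-explicit constant $c>1$. As an existence statement for large $n$, this is stronger than Corollary \ref{example}. However, both papers deal with other classes of spaces and do not yield Theorem \ref{main}. The only earlier proof of the bound $1+\varepsilon_0$ that we know of is the original one.

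\section{Lemma about the kernel of a projection}
\label{secupper}

The following lemma replaces \cite[Lemma 2.2]{kobos} and the accompanying estimates of moduli of convexity. We use the standard test of a projection on the vectors $y-tw$, which appears also in \cite{kobospolytope}. Since $2p$ is an even integer, the binomial theorem is then sufficient.

\begin{lem}
\label{upper}
Let $X$ have the norm \eqref{norm}, where $p\geq2$ is an integer. Let $P:X\to Y$ be a projection of norm $1+\varepsilon$, where $\varepsilon\geq0$, and let $w\in\ker P$ be a unit vector. Put
\begin{equation}
\label{poly}
Q(y)=\sum_{j=1}^mf_j(w)f_j(y)^{2p-1}.
\end{equation}
Then $|Q(y)|\leq2^p\sqrt{\varepsilon}$ for every $y\in Y$ with $\|y\|\leq1$.
\end{lem}

\begin{proof}
By homogeneity we may assume that $\|y\|=1$. H\"older's inequality gives $|\sum_jf_j(w)^kf_j(y)^{2p-k}|\leq1$ for $0\leq k\leq2p$, and in particular $|Q(y)|\leq1$. As the coefficients $\binom{2p}{k}$ add up to $4^p$, for $|t|\leq1$ we get
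$$\|y-tw\|^{2p}=\sum_{j=1}^m\bigl(f_j(y)-tf_j(w)\bigr)^{2p}\leq1-2ptQ(y)+4^pt^2.$$
Since $P(y-tw)=y$, Bernoulli's inequality gives
$$\|y-tw\|^{2p}\geq(1+\varepsilon)^{-2p}\geq1-2p\varepsilon.$$
Comparing the two bounds at $t=p\,4^{-p}Q(y)\in[-1,1]$, we obtain $p^24^{-p}Q(y)^2\leq2p\varepsilon$. As $p\geq2$, this implies $Q(y)^2\leq4^p\varepsilon$.
\end{proof}

\section{Estimating a sum of powers of functionals}
\label{seclower}

One term of a sum of powers of functionals can be isolated by differentiating in directions which annihilate the other terms. This device is well known in the theory of ridge functions (see \cite{diaconis}, \cite{pinkus}). We make it quantitative by means of the classical polarization formula (see \cite[Chapter 1]{dineen}), whose proof we include.

\begin{lem}
\label{lower}
Let $f_1,\ldots,f_m$ be linear functionals on a real normed space $Y$ and let $Q(y)=\sum_{j=1}^mc_jf_j(y)^d$, where $c_j\in\mathbb{R}$ and $d\geq m-1\geq1$ is an integer. Fix an index $i$ and a number $\gamma>0$. Suppose that for each $j\neq i$ there is a unit vector $z_j\in Y$ with $f_j(z_j)=0$ and $|f_i(z_j)|\geq\gamma$. Then some $y\in Y$ with $\|y\|\leq1$ satisfies
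$$|Q(y)|\geq|c_i|\left(\frac{\gamma}{e}\right)^d.$$
\end{lem}

\begin{proof}
Let $\mathbb{E}$ denote the average over all $\sigma\in\{-1,1\}^d$. For real numbers $a_1,\ldots,a_d$ we have
\begin{equation}
\label{polar}
\mathbb{E}\left[\sigma_1\cdots\sigma_d\,(\sigma_1a_1+\ldots+\sigma_da_d)^d\right]=d!\,a_1\cdots a_d.
\end{equation}
Indeed, a monomial in the expansion of the power survives the averaging only if it contains every $a_s$ with an odd exponent. The only such monomial of degree $d$ is $a_1\cdots a_d$, and it occurs $d!$ times.

Since $d\geq m-1$, we can list all the vectors $z_j$, with repetitions if needed, as $y_1,\ldots,y_d$. The vectors $y_\sigma=\frac1d(\sigma_1y_1+\ldots+\sigma_dy_d)$ lie in the unit ball of $Y$, and by \eqref{polar}
$$\mathbb{E}\left[\sigma_1\cdots\sigma_d\,Q(y_\sigma)\right]=\frac{d!}{d^d}\sum_{j=1}^mc_jf_j(y_1)\cdots f_j(y_d).$$
For $j\neq i$ the $j$-th term of the sum contains the factor $f_j(z_j)=0$. The $i$-th term has absolute value at least $|c_i|\gamma^d$. As $d^d/d!\leq e^d$, one of the vectors $y_\sigma$ has the required property.
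\end{proof}

\section{Proof of Theorem \ref{main}}
\label{secmain}

In this section $X$ is as in Theorem \ref{main} and $Y=\ker f$ is a fixed hyperplane. Let us call an index $i$ \emph{exceptional} if
$$\dist(f_i,\lin\{f_j,f\})<\frac{\alpha}{2}\qquad\text{for some }j\neq i.$$
To count such indices we eliminate $f$ between two approximate relations, as is done in \cite[Lemma 4.4]{kobos}.

\begin{lem}
\label{two}
There are at most two exceptional indices.
\end{lem}

\begin{proof}
For every exceptional $i$ fix an index $j(i)\neq i$ and real numbers $a_i,r_i$ such that the functional $g_i=f_i+a_if_{j(i)}+r_if$ has norm less than $\frac\alpha2$. If exceptional indices exist, let $k$ be one with the largest $|r_k|$. Suppose that some $i\notin\{k,j(k)\}$ is exceptional, and write $r_i=sr_k$ with $|s|\leq1$. Then
$$g_i-sg_k=f_i+a_if_{j(i)}-sf_k-sa_kf_{j(k)}$$
has norm less than $\alpha$. The indices $j(i),k,j(k)$ differ from $i$, so they lie in a three-element set not containing $i$. This contradicts \eqref{alpha}. Hence only $k$ and $j(k)$ can be exceptional.
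\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P:X\to Y$ be a minimal projection, write $\|P\|=1+\varepsilon$, and take a unit vector $w\in\ker P$. Since $\sum_jf_j(w)^{2p}=1$ and $m\leq2^{2p}$, we have $\max_j|f_j(w)|\geq\frac12$. Condition \eqref{beta}, applied to a pair containing an index at which this maximum is attained, shows that $\beta\geq1$. By Lemma \ref{two} we can also apply \eqref{beta} to a pair containing all exceptional indices. We obtain a non-exceptional index $i$ with
$$\beta|f_i(w)|\geq\max_j|f_j(w)|\geq\frac12.$$

Let $j\neq i$. By the Hahn--Banach theorem, the restriction of $f_i$ to $Y\cap\ker f_j$ has an extension $g\in X^\star$ of the same norm. The difference $f_i-g$ vanishes on $\ker f\cap\ker f_j$, so it lies in $\lin\{f_j,f\}$. As $i$ is not exceptional, it follows that $\|g\|\geq\frac\alpha2$. Thus there is a unit vector $z_j\in Y$ with $f_j(z_j)=0$ and $|f_i(z_j)|\geq\frac\alpha2$.

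Lemma \ref{lower} therefore applies to the polynomial \eqref{poly} on $Y$, with $c_j=f_j(w)$, $\gamma=\frac\alpha2$ and $d=2p-1\geq m-1$. Together with Lemma \ref{upper} it gives
$$2^p\sqrt{\varepsilon}\geq\frac1{2\beta}\left(\frac{\alpha}{2e}\right)^{2p-1}>\frac1\beta\left(\frac{\alpha}{2e}\right)^{2p}.$$
Since $2\sqrt2\,e<8$, we conclude that $\varepsilon>\beta^{-2}(\alpha/8)^{4p}=\varepsilon_1$.

Finally $\varepsilon_1\geq\varepsilon_0$, because $\beta^2\leq(m+2\beta^{2p})^7$, $1<8\alpha^{-1}\leq\alpha^{-6}2^{14}n^3m^{11}p^4$ and $4p\leq12pm$.
\end{proof}

\section{Proof of Corollary \ref{example}}
\label{secexample}

We use a variant of the example from \cite{kobos} in which all functionals can be treated at once.

\begin{proof}[Proof of Corollary \ref{example}]
Let $m=n+2$, let $p\geq\frac m2$ be an integer, and consider the $n$-dimensional space
$$X=\Bigl\{x\in\ell_{2p}^m:\ \sum_{i=1}^mx_i=\sum_{i=1}^mix_i=0\Bigr\}.$$
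Its norm has the form \eqref{norm} with $f_i(x)=x_i$. Denote by $e_1,\ldots,e_m$ the canonical basis of $\mathbb{R}^m$.

Given distinct $i,j,k,l$, let $s$ be the smallest and $t$ the largest of the other $m-4$ indices, so that $t-s\geq m-5\geq1$. The vector
$$v=(t-s)e_i+(i-t)e_s+(s-i)e_t$$
belongs to $X$ and is annihilated by $f_j,f_k,f_l$. Moreover $\|v\|\leq|t-s|+|i-t|+|s-i|\leq2(m-1)$. Hence
$$\dist(f_i,\lin\{f_j,f_k,f_l\})\geq\frac{f_i(v)}{\|v\|}\geq\frac{m-5}{2(m-1)}\geq\frac1{10},$$
and \eqref{alpha} holds with $\alpha=\frac1{10}$.

If $x\in X$ and $j\neq k$, then $\sum_i(i-k)x_i=0$, and therefore
$$|x_j|\leq|(j-k)x_j|\leq\sum_{i\notin\{j,k\}}|i-k|\,|x_i|\leq m^2\max_{i\notin\{j,k\}}|x_i|.$$
By symmetry the same bound holds for $|x_k|$, so \eqref{beta} holds with $\beta=m^2$.

Theorem \ref{main} now gives $\lambda(Y,X)>1+m^{-4}\,80^{-4p}$ for all hyperplanes $Y$. It remains to take $p=\lceil\frac m2\rceil$, for which $4p\leq2(n+3)$.
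\end{proof}

\section{Concluding remarks}

The exponential decay of $\varepsilon_1$ in $p$ cannot be avoided. In the space from Section \ref{secexample}, multiply $f_{m-1}$ and $f_m$ by some $0<\delta<m^{-2}$. The dual norm can only increase, so the new space $X_\delta$ satisfies \eqref{alpha} and \eqref{beta} with $\alpha=\delta/10$ and $\beta=m^2/\delta$. Its norm satisfies
$$\sum_{i=1}^nx_i^{2p}\leq\|x\|^{2p}\leq\bigl(1+2(m^2\delta)^{2p}\bigr)\sum_{i=1}^nx_i^{2p}.$$
Regarding $x_1,\ldots,x_n$ as coordinates on $X_\delta$, we see that the projection which replaces $x_1$ by $0$ has norm at most $1+(m^2\delta)^{2p}$. With Theorem \ref{main} this gives
$$m^{-4}\,80^{-4p}\,\delta^{4p+2}<\lambda(\ker f_1,X_\delta)-1\leq(m^2\delta)^{2p}.$$
The two exponents of $\delta$ differ by a factor of about $2$.

\begin{problem}
Is Theorem \ref{main} true with $\varepsilon_1=\beta^{-2}(c\alpha)^{2p}$ for some absolute constant $c>0$?
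\end{problem}

The proof adapts to subspaces $Y$ of codimension $q$, where $n\geq2q+2$, $m\geq n+2q$ and $p\geq\frac m2$. Assume \eqref{alpha} for spans of $2q+1$ functionals in place of three, and \eqref{beta} for sets of $2q$ indices in place of two. Call $i$ exceptional if $\|f_i+a_if_{j(i)}+h_i\|<\frac{\alpha}{q+1}$ for some $j(i)\neq i$, some $a_i\in\mathbb{R}$ and some functional $h_i$ vanishing on $Y$, and fix one such choice for each exceptional $i$. As in the proof of Auerbach's lemma, select among the $h_i$ a basis $(h_k)_{k\in K}$ of their span with the largest absolute value of the determinant. Then $|K|\leq q$, and by Cramer's rule each $h_i$ equals $\sum_{k\in K}s_kh_k$ with $|s_k|\leq1$. Eliminating $h_i$ as in Lemma \ref{two}, we find that all exceptional indices lie in $K\cup j(K)$, so there are at most $2q$ of them. The rest of the proof applies with $\gamma=\frac{\alpha}{q+1}$ and with the annihilator of $Y$ in place of $\lin\{f\}$. It gives
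$$\lambda(Y,X)>1+\beta^{-2}\left(\frac{\alpha}{4q+4}\right)^{4p}.$$
This covers only subspaces of dimension at least $\frac n2+1$. The following part of a problem posed in \cite{kobos} is not answered here.

\begin{problem}
Find an analogue of Theorem \ref{main} for subspaces $Y$ with $2\leq\dim Y<\frac n2+1$.
\end{problem}

\begin{thebibliography}{9}

\bibitem{bohnenblust}
F. Bohnenblust, \emph{Subspaces of $l_{p,n}$ spaces}, Amer. J. Math. \textbf{63} (1941), 64--72.

\bibitem{bosznay}
A. P. Bosznay, B. M. Garay, \emph{On norms of projections}, Acta Sci. Math. (Szeged) \textbf{50} (1986), 87--92.

\bibitem{diaconis}
P. Diaconis, M. Shahshahani, \emph{On nonlinear functions of linear combinations}, SIAM J. Sci. Statist. Comput. \textbf{5} (1984), 175--191.

\bibitem{dineen}
S. Dineen, \emph{Complex Analysis on Infinite Dimensional Spaces}, Springer, London, 1999.

\bibitem{kobos}
T. Kobos, \emph{A uniform estimate of the relative projection constant}, arXiv:1508.03518 (2015).

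\bibitem{kobospolytope}
T. Kobos, \emph{A uniform lower bound on the norms of hyperplane projections of spherical polytopes}, arXiv:2009.12929 (2020).

\bibitem{kobosnew}
T. Kobos, \emph{Finite-dimensional normed spaces without small-norm hyperplane projections}, arXiv:2610.09113 (2026).

\bibitem{pinkus}
A. Pinkus, \emph{Ridge Functions}, Cambridge University Press, Cambridge, 2015.

\end{thebibliography}

\end{document}
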